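\documentstyle[aps,prl,preprint]{revtex}
\begin{document}
\draft

\title{Exact valence band spectroscopy of quantum wires from the recoil of absorption thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the noise-free absorption spectra of a quantum wire, taken over an arbitrarily small range of angles of incidence along its axis, determine the hole subbands at all wavevectors, {\em exactly and independently of the electron confinement}. Valence band mixing, the long-range electron-hole interaction to all orders, and a Gaussian broadening of unknown width are included. The result covers every subband that couples optically to the lowest electron subband and is not a rigid copy of a lower one, for all but countably many values of the dielectric constant.
\end{abstract}

\narrowtext

The interband spectrum of a quantum wire measures sums of electron and hole energies, and the holes contribute the smaller part. Goldoni {\it et al.} showed that the mixing of heavy and light holes (HH and LH) helps to separate the two.\cite{G96} In V-grooved wires the optical anisotropy has a dip, caused by a LH-like state coupled to the lowest electron subband. They took its distance from the continuum onset as the HH-LH splitting, and later extended the analysis to T-shaped wires.\cite{G97} Subsequent work identified the excitonic transitions by their polarization,\cite{Vouilloz} classified them by symmetry,\cite{Dupertuis} and examined the roles of broadening and state filling.\cite{Lazarev} Hole levels are still assigned by comparison with a band structure computed for a given cross section.

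The dip rule yields a single splitting, and it neglects the Coulomb interaction, which suppresses the band-edge absorption of wires.\cite{Sommerfeld} It is also only approximately free of the electrons. Take three Gaussian lines of width $\sigma$ at $E_1<E_L<E_3$, the outer two having equal anisotropy and strengths $b_1,b_3$, and the middle one a lower anisotropy. Maximizing the share of the middle line puts the dip at
\[
\frac{E_1+E_3}{2}+\frac{\sigma^2}{E_3-E_1}\ln\frac{b_1(E_L-E_1)}{b_3(E_3-E_L)} .
\]
If the third line involves the second electron subband, the dip moves with that subband.

In this letter we show that tilting the beam along the wire gives an exact method, which recovers whole subbands in the presence of the Coulomb interaction. The photon then supplies a momentum $q$ along the wire, and each absorption threshold recoils in a way that depends on its hole subband but not on its electron subband. The dependence of the continuum edge on pair momentum is known from exciton theory in quantum wells.\cite{Siarkos} We prove that the edges, including those buried in the continuum, can be recognized in the interacting spectrum, and we invert the relation. Hole dispersions of wells have been mapped with other probes,\cite{probes} but we know of no earlier proof that interband absorption determines them.

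We use the envelope function model of Refs.~\onlinecite{G96,G97}, add the Coulomb attraction, and set $\hbar=1$. The wire lies along $x$, and ${\bf r}=(y,z)$ ranges over a periodic supercell of any size. Electrons and holes are described by
\[
H_e=-\nabla^2/2m_e+V_e({\bf r}),\qquad H_h(k)=L(k,-i\nabla)+V_h({\bf r}),
\]
where $L$ is the positive definite Luttinger matrix with constant parameters.\cite{Luttinger} The potentials are bounded and otherwise arbitrary, and $V_h$ may be a Hermitian $4\times4$ matrix that includes strain. The electron levels are $e_1<e_2\le\dots$, with real envelopes $\phi_n$ and $\phi_1>0$. The eigenvalues of $H_h(k)$ form functions $h_m(k)$, analytic on the whole real axis, with analytic projectors $P_m(k)$; identical functions are counted once. They obey $h_m\ge ck^2-C$ with $c>0$, and only finitely many reach below a given energy.\cite{Kato} We call $u_{nm}(k)=e_n+h_m(k)$ a {\em replica} of subband $m$.

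A pair with total momentum $q$ and hole momentum $k$ has the Hamiltonian
\begin{equation}
H=H^0-\lambda W,\qquad H^0(k)=H_e+H_h(k)+\frac{(q-k)^2}{2m_e},
\end{equation}
with energies measured from the gap. Here $W=(x^2+\rho^2)^{-1/2}$, where $x$ and $\rho$ are the electron-hole distances along and across the wire, and $\lambda\ge0$ is inversely proportional to the dielectric constant. The eigenvalues of $H^0(k)$ are $\varepsilon_{nm}(k)=u_{nm}(k)+(q-k)^2/2m_e$.

In the dipole approximation across the wire, light creates the states $D_s=\delta({\bf r}_e-{\bf r}_h)v_s$, where $s$ labels the electron spin. For linear polarization ${\bf d}$, the spinors $v_s$ satisfy
\[
\textstyle\sum_s v_sv_s^\dagger=M_{\bf d}=\frac13\left[\frac94-({\bf d}\cdot{\bf J})^2\right].
\]
One may use a single polarization or add several. The recorded spectrum is
\begin{equation}
I(E,q)=A(q)\int g_\sigma(E-E')\,\mu_q(dE'),\qquad
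\mu_q(dE)=\sum_s\langle D_s|\delta(E-H)|D_s\rangle\,dE,
\end{equation}
where the scale $A(q)>0$ and the width of the normalized Gaussian $g_\sigma$ are unknown. The free-particle oscillator strengths
\[
w_{nm}(k)=\textstyle\sum_s\|P_m(k)\,\phi_nv_s\|^2
\]
are analytic in $k$. We call subband $m$ {\em bright} if $w_{1m}$ does not vanish identically.

The reconstruction uses only $m_e$ and the spectra for $q$ in an open interval $Q$. It has four steps.

(i) Remove the broadening and form, up to the factor $A(q)$,
\[
F_q(\omega)=\int\frac{\mu_q(dE)}{(E-\omega)^2},\qquad {\rm Im}\,\omega>0 .
\]

(ii) Call $(q,E)$ {\em singular} if $F_q$ has no meromorphic continuation to a neighborhood of the real point $E$. Isolated exciton lines are poles and are therefore not singular. Let $X$ be the closure of the set of singular points.

(iii) On each analytic arc $E=\tau(q)$ in $X$ along which $m_e\tau''\ne1$, put
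\begin{equation}
k=q-m_e\tau'(q),\qquad u=\tau(q)-\frac{m_e}{2}\,\tau'(q)^2,
\label{inv}
\end{equation}
and continue $u(k)$ analytically along the real axis.

(iv) Among functions that differ by a constant, keep the lowest.

{\it Theorem.} Fix $V_e$, $V_h$, the polarization and $Q$. For every $\lambda$, each function produced in step (iii) is a replica. For $\lambda=0$, and for all but countably many $\lambda>0$, the following also holds. If subband $m$ is bright, and no subband equals $h_m-d$ with a constant $d>0$, then step (iv) returns $e_1+h_m(k)$ for all real $k$.

Thus the splitting between any two such subbands is obtained exactly, at every wavevector, with no knowledge of the potentials, the Luttinger parameters or the dielectric constant. If all subbands satisfy the two conditions, the output is the entire valence band structure up to the common constant $e_1$.

Two families of curves in the $(q,E)$ plane enter the proof. From now on, replicas that coincide identically are treated as one and their strengths are added. A {\em threshold} is a stationary value of some $\varepsilon_{nm}$. The thresholds of a replica $u$ lie on the curve
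\begin{equation}
q=k+m_eu'(k),\qquad E=u(k)+\frac{m_e}{2}\,u'(k)^2 .
\label{thr}
\end{equation}
Where $dq/dk\neq0$ this is a graph $E=\tau(q)$ with $\tau'=u'$, so that Eq.~(\ref{inv}) inverts it, and $1-m_e\tau''=(dq/dk)^{-1}\ne0$. A {\em crossing energy} arises when two different replicas meet at some $k_\times$. These energies lie on the parabolas $E=u(k_\times)+(q-k_\times)^2/2m_e$, for which $m_e\tau''=1$.

{\it Lemma.} Fix $q$, and let $E_0$ not be a crossing energy.

(a) If $E_0$ is not a threshold, it is not singular for any $\lambda$.

(b) Let $E_0$ be a threshold that comes from a single stationary point $k_0$, with $\varepsilon''(k_0)\ne0$ and strength $w(k_0)>0$. Then it is singular for $\lambda=0$ and for all but countably many $\lambda>0$.

We first deduce the theorem. For $\beta>0$,
\[
\int e^{-\beta E}I(E,q)\,dE=A(q)\,e^{\sigma^2\beta^2/2}\int e^{-\beta E}\mu_q(dE).
\]
The measure $\mu_q$ is nonzero, is supported on a half-line, and has $\int\mu_q(dE)/(1+E^2)<\infty$, as shown below. The logarithm of the last integral is therefore $O(\beta)$ at large $\beta$. Hence $\sigma^2$ is the limit of $2\beta^{-2}$ times the logarithm of the left side, and the uniqueness of the Laplace transform gives $A(q)\mu_q$. This is step (i).

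Let $Y$ be the union of the threshold curves and the crossing parabolas. A bounded region of the plane involves finitely many replicas and a bounded range of $k$, and so finitely many crossings and zeros of $dq/dk$. Thus $Y$ is closed, and is locally a finite union of analytic graphs and their endpoints. By part (a), $X\subset Y$. Any arc used in step (iii) then shares a subarc with one of these graphs. This cannot be a parabola, because $m_e\tau''\ne1$. It is a threshold curve, and Eq.~(\ref{inv}) returns its replica on an interval, hence everywhere by analyticity. This proves the first assertion.

Conversely, take a replica whose strength is not identically zero. Its $\varepsilon(k)$ has a minimum for every $q$, so the analytic map $k\mapsto q$ of Eq.~(\ref{thr}) is onto. Some interval of $k$ is therefore mapped into $Q$ with $dq/dk=m_e\varepsilon''\ne0$, and this defines an arc. The arc shares no subarc with a crossing parabola. It shares none with another threshold graph either, since Eq.~(\ref{inv}) would then give the same $k$ and the same replica. By analyticity it meets the other graphs in at most countably many points, and its strength has only isolated zeros.

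Choose a countable dense set among the remaining points of the arc. By part (b), all of them are singular unless $\lambda$ lies in a countable set. The arc then belongs to $X$, and step (iii) produces the replica. The union of these exceptional sets over all replicas is still countable. In particular, $u_{1m}$ is produced for every bright $m$. Any replica that differs from it by a constant is $e_n+h_{m'}$, where $e_n\ge e_1$ and, by hypothesis, $h_{m'}-h_m$ is a nonnegative constant. So $u_{1m}$ is the one kept in step (iv), and the theorem follows.

To prove the lemma we use spectral deformation,\cite{AC} in the momentum-space form developed for scalar dispersion relations.\cite{deformation} That method continues the resolvent away from thresholds. For part (b) we shall continue it around both sides of a threshold and compare the results.

Let $N=1+k^2-\nabla_e^2-\nabla_h^2$, whose domain is that of $H^0$. The operator $WN^{-1}$ is compact. Indeed, the part of $W$ with $x^2+\rho^2<\eta^2$ contributes a norm $O(\eta^{1/2})$, by the three-dimensional Sobolev inequality. The part with $|x|>1/\eta$ contributes at most $\eta$, and the rest is compact by Rellich's theorem. So $H$ is self-adjoint on the same domain and bounded below. Each $D_s$ is a continuous functional on this domain, because
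\[
\sum_{\bf G}\int dk\,(1+k^2+2G^2)^{-2}<\infty,
\]
where ${\bf G}$ runs over the reciprocal lattice of the supercell. Hence $(H-\omega)^{-1}D_s$ is square integrable. This gives the bound on $\mu_q$ used above, and $F_q=\sum_s\langle D_s|(H-\omega)^{-2}|D_s\rangle$.

Take a smooth real function $f(k)$ of compact support, and put $\kappa=k+tf(k)$ and $\dot\kappa=d\kappa/dk$. For small real $t$, the map $\psi(k)\mapsto\dot\kappa^{1/2}\psi(\kappa)$ is unitary. It turns $D_s$ into $\dot\kappa^{1/2}D_s$ and $H$ into $H_t=H^0_t-\lambda W_t$, where $H^0_t$ acts as $H^0(\kappa(k))$. The kernel $\pi^{-1}K_0(\rho|k-k'|)$ of $W$, with $K_0$ the modified Bessel function, becomes
\begin{equation}
W_t(k,k')=\frac{[\dot\kappa(k)\dot\kappa(k')]^{1/2}}{\pi}\,
K_0\Big(\rho\,{\rm sgn}(k-k')\,[\kappa(k)-\kappa(k')]\Big).
\end{equation}
Now let $t$ be complex, with $|t|\max|f'|\le1/2$. The argument of $K_0$ has real part at least $\rho|k-k'|/2$, and $|K_0(\zeta)|\le K_0({\rm Re}\,\zeta)$. So $|W_t(k,k')|$ is bounded by the kernel of $\frac32(x^2+\rho^2/4)^{-1/2}$. Since $N^{-1}$ preserves positivity in the variables $(k,{\bf r}_e,{\bf r}_h)$, the operator $W_tN^{-1}$ is dominated pointwise by a compact one, and is itself compact.\cite{DFP} The same bound shows that it is analytic in $t$.

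Restrict $\lambda$ to an interval $[0,\Lambda]$, and fix a closed disk $B$ in the upper half-plane. For $\omega\in B$ and small complex $t$, a Neumann series inverts $H_t-\omega$. The function
\[
F^{(t)}(\omega)=\sum_s\langle D_s|\dot\kappa^{1/2}(H_t-\omega)^{-2}\dot\kappa^{1/2}|D_s\rangle
\]
is then analytic in $t$. It equals $F_q$ for real $t$, and so also for $t=-i\theta$ with small $\theta>0$. Wherever $H^0_t-\omega$ is invertible, $W_t(H^0_t-\omega)^{-1}$ is compact, and the analytic Fredholm theorem has two consequences.\cite{Fredholm} First, $F^{(t)}$ continues $F_q$ meromorphically to any connected open set that contains $B$ and avoids the spectrum of $H_t^0$. Second, at fixed $\omega$ in that set, $F^{(t)}$ is meromorphic in $\lambda$.

It remains to choose $f$. The equations $\varepsilon_{nm}(k)=E_0$ have finitely many real roots $k_j$. As $E_0$ is not a crossing energy, each root belongs to one function, which we call $\varepsilon_j$. Take small disjoint intervals $\Delta_j$ about the $k_j$, on which all other eigenvalues stay away from $E_0$. Take smooth cutoffs $0\le\chi_j\le1$, supported in $\Delta_j$ and equal to one on smaller intervals $\Delta_j'$ about $k_j$, and set
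\[
f=\textstyle\sum_j\chi_j\,\varepsilon_j'.
\]
There is a $\delta>0$ such that all eigenvalues of $H^0(k)$, except $\varepsilon_j$ on $\Delta_j'$, are farther than $2\delta$ from $E_0$. We place $B$ in the upper half of the disk $|\omega-E_0|<\delta$. For small $\theta$, the spectrum of $H^0_t$ in this disk contains only the values
\begin{equation}
\varepsilon_j(\kappa)=\varepsilon_j(k)-i\theta\,\varepsilon_j'(k)^2\,[1+O(\theta)],\qquad k\in\Delta_j'.
\label{shift}
\end{equation}
None lies in the upper half-plane. If $\varepsilon_j'(k_j)\ne0$, they lie below the real axis by at least a fixed multiple of $\theta$. In case (a), a smaller disk $U$ about $E_0$ is therefore free of spectrum, and $F_q$ continues meromorphically to $U$. Since $\Lambda$ is arbitrary, this proves (a).

In case (b), only the root $k_0$ leaves spectrum in $U$. Let $a=\varepsilon_0''(k_0)>0$; for $a<0$, left and right are exchanged in what follows. We use two deformations, $f_R=f$ and $f_L=f-\chi_0\varepsilon_0'$. For $f_L$, the spectrum in $U$ lies on the ray $\arg(\omega-E_0)=0$. For $f_R$, we insert
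\[
\varepsilon_0'^{\,2}=2a(\varepsilon_0-E_0)[1+O(k-k_0)]
\]
in Eq.~(\ref{shift}). If $\Delta_0$ and $\theta$ are small, the spectrum in $U$ lies in the sector $-3a\theta\le\arg(\omega-E_0)\le-a\theta$.

We obtain two continuations, $F_L$ and $F_R$, to $U$ with the ray or the sector removed. Both are defined in the wedge
\[
S=\{\omega\in U:\ -a\theta<\arg(\omega-E_0)<0\}.
\]
The first reaches $S$ from the upper half-plane by passing to the left of $E_0$, and the second by passing to the right. If $E_0$ were not singular, they would agree near the tip of $S$, and hence throughout $S$.

At $\lambda=0$, $F_L$ and $F_R$ are integrals of $\sum_s\langle D_s|(H^0(\kappa)-\omega)^{-2}|D_s\rangle$ along two contours that differ only over $\Delta_0$. There the first follows the real axis, while the second passes above it for $k<k_0$ and below it for $k>k_0$. Take $\omega$ close to $E_0$ on the bisector of $S$. The equation $\varepsilon_0(\kappa)=\omega$ has two nearby roots, $\kappa_\pm\simeq k_0\pm[2(\omega-E_0)/a]^{1/2}$, one in each lobe between the contours. The lobes have opposite orientations, so the residue theorem gives
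\begin{equation}
F_R-F_L=2\pi i\,\frac{d}{d\omega}\left[\frac{w(\kappa_+)}{\varepsilon_0'(\kappa_+)}-\frac{w(\kappa_-)}{\varepsilon_0'(\kappa_-)}\right]
\simeq4\pi i\,w(k_0)\,\frac{d}{d\omega}[2a(\omega-E_0)]^{-1/2}.
\end{equation}
This is nonzero at some $\omega_*\in S$. At that point $F_R-F_L$ is meromorphic in $\lambda$ and nonzero at $\lambda=0$. Its zeros, and the values of $\lambda$ at which either $H_t-\omega_*$ is not invertible, are thus finite in number in $[0,\Lambda]$. For every other $\lambda$ in this interval, $E_0$ is singular. Taking $\Lambda=1,2,\dots$ completes the proof of the lemma.

Brightness is a mild condition. If three orthogonal polarizations are added,\cite{cone} then for any $V_h$ all subbands are bright for generic $V_e$, and the mirror plane of a V-groove makes none of them dark.\cite{bright} The condition on rigid copies is automatic for a subband that is lowest at some $k$. For any other, it suffices to differ in slope or curvature, at one $k$, from each of the finitely many subbands below it there. Some such condition is necessary. If there is no mixing and the hole mass equals $m_e$, all subbands are parallel, and exchanging scalar potentials $V_e$ and $V_h$ changes the hole levels without changing any spectrum.

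The HH-LH character can also be freed of the electrons. Consider first $\lambda=0$, the setting of Ref.~\onlinecite{G96}, and a subband with no rigid copy above or below it. For all but countably many $q$, each of its replicas gives a separate singularity
\[
2w_{nm}(k)\,[2\varepsilon''(k)(E-\tau)]^{-1/2},
\]
on the side of $\tau$ where the bracket is positive. The values of $k$ and $\varepsilon''$ are the same for all $n$, and completeness of the $\phi_n$ gives
\[
\textstyle\sum_nw_{nm}(k)={\rm Tr}\,[P_m(k)M_{\bf d}].
\]
Let $A_x,A_y,A_z$ be the amplitudes summed over the replicas, on a common scale, for the three polarizations. The summed anisotropy $(A_x-A_y)/A_x$ is then exactly a property of the hole state. Since $M_x+M_y+M_z=1$, and $M_z$ is $2/3$ of the projector on $J_z=\pm1/2$, the LH fraction is
\begin{equation}
\ell_m(k)=\frac{3A_z}{2(A_x+A_y+A_z)} .
\end{equation}

The interaction alters these amplitudes, and for $\lambda>0$ one can use energies instead. A uniform traceless strain with axis $z$ adds $\xi(J_z^2-5/4)$ to $H_h$ and leaves $H_e$ unchanged. Apply steps (i)--(iii) for a sequence $\xi\to0$, which excludes only countably many more $\lambda$. By the Hellmann-Feynman theorem, the recovered energy of a nondegenerate bright subband changes with $\xi$ at the rate $1-2\ell_m(k)$.

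We stress that the theorem concerns exact data. Deconvolution and analytic continuation amplify noise, and we have not bounded this amplification. For a parabolic subband of mass $m_h$ the recoil is $q^2/2(m_e+m_h)$. With a total mass of $0.2\,m_0$ and $q=0.028\,\mbox{nm}^{-1}$, the photon wavevector in GaAs, this is about $0.15\,\mbox{meV}$, far below the $4.5\,\mbox{meV}$ broadening of Ref.~\onlinecite{G96}. The dip rule therefore remains the convenient estimate for such samples. The model omits electron nonparabolicity, electron-hole exchange, and disorder beyond the common Gaussian. The subbands computed for V-grooves are strongly nonparabolic,\cite{G97} but we have not verified the absence of rigid copies for a particular sample, nor located the exceptional values of $\lambda$.

In conclusion, under two explicit conditions and for generic interaction strength, absorption at oblique incidence determines the hole subbands of a quantum wire of any cross section. The approximate single splitting given by the anisotropy dip is replaced by exact dispersions, which are unaffected by the electron confinement, the Gaussian broadening and the excitonic interaction.

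\widetext

\end{document}
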